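\documentclass[11pt]{article}
\usepackage[centertags]{amsmath}
\usepackage{amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Long-range directed polymers which are critical at the $L^2$ threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In this paper we consider directed polymers in an i.i.d.\ environment. We give a condition on the meeting probabilities of two reference walks under which strong disorder already holds at the $L^2$ threshold, so that $\beta_c=\beta_2>0$. It is satisfied by walks on $\Z$ with tail exponent $1/(1+\alpha)$, for small $\alpha>0$. This disproves a conjecture of Junk and Lacoin (arXiv:2502.04113), and answers in the negative their question whether weak disorder always holds at $\beta_2$. For these walks we show that the free energy has the exact order $-(\beta-\beta_c)^{1/\alpha}$.
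\end{abstract}

\medskip\noindent\textbf{keywords:} Directed polymers, Strong disorder, Long-range random walks, Critical exponents.

\section{Introduction and main definitions}

The subject of this paper is a linear recursion with random coefficients,
\begin{equation}\label{rec}
Y_n(x)=\sum_{y\in\Z^d}p(y-x)\,\xi_{n,y}\,Y_{n-1}(y),\qquad Y_0\equiv1 .
\end{equation}
Here $p$ is a probability distribution on $\Z^d$ and $\xi_{n,y}=e^{\beta\omega_{n,y}-\lambda(\beta)}$, with $\beta\ge0$. The \emph{environment} $(\omega_{n,y})$ is made of non-constant i.i.d.\ variables, with law $\PP$, such that $\lambda(\beta)=\log\EE e^{\beta\omega}$ is finite for every real $\beta$. Let $X$ be the random walk with steps distributed as $p$, with law $P$ and $n$-step distribution $p_n$. Iterating \eqref{rec} backwards one finds that $Y_n(0)$ is distributed as
\[
W_n=E\prod_{k=1}^n\xi_{k,X_k},
\]
the normalized partition function of the \emph{directed polymer}.

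The sequence $(W_n)$ is a martingale of mean one. Its limit $W_\infty$ is either a.s.\ positive (\emph{weak disorder}) or a.s.\ zero (\emph{strong disorder}). There is a critical point $\beta_c$ such that the first case occurs for $\beta<\beta_c$ and the second for $\beta>\beta_c$ \cite{CY}. The \emph{free energy} $f(\beta)=\lim n^{-1}\EE\log W_n$ is also the a.s.\ limit of $n^{-1}\log W_n$ \cite{CSY}. It is continuous, because $f+\lambda$ is convex, and one speaks of \emph{very strong disorder} when it is negative. For these facts in the case of a general walk see \cite[Section 1]{JL2}.

The classical lower bound on $\beta_c$ comes from the meetings of two independent walks \cite{Bol}. Set
\[
r_n=\sum_xp_n(x)^2,\qquad \rho_n=\sum_{k>n}r_k,\qquad R=\rho_0,
\]
so that $\rho_n$ is the mean number of meetings after time $n$. Let $\sigma^2=\EE(\xi-1)^2$, a continuous and strictly increasing function of $\beta$. The \emph{$L^2$ threshold} $\beta_2$ is the supremum of the values of $\beta$ with $\sigma^2R\le1$. For $\beta<\beta_2$ the martingale is bounded in $L^2$, hence $\beta_c\ge\beta_2$. Walks with long jumps have $R<\infty$ even in dimension one; the corresponding polymers were studied in \cite{Comets,Wei}.

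For the simple random walk in dimension $d\ge3$ it is known that $\beta_c>\beta_2$ (see \cite{BS,BT} and \cite[Theorem B]{JL1}). Moreover weak disorder holds at $\beta_c$ \cite{JL1,JL2}, and $f$ vanishes there faster than any power \cite{Lsmooth}. General walks were treated by Junk and Lacoin \cite[Section 2]{JL2}, which is the work closest to the present one. When the steps have a finite moment of some positive order, they prove that strong disorder implies very strong disorder, with the possible exception of the single case $\beta=\beta_c=\beta_2$. They also introduce the exponent
\[
\alpha_*=-\limsup_{n\to\infty}\frac{\log P^{\otimes2}(n\le\mathcal T<\infty)}{\log n},
\]
where $\mathcal T$ is the first positive time at which two walks meet. They prove that $\beta_c>\beta_2$ if $\beta_2>0$ and $\alpha_*>1/2$, and they conjecture that this remains true for every $\alpha_*>0$. The examples with $\beta_c=\beta_2>0$ known to them \cite{JLtail} have $\alpha_*=0$. They ask which type of disorder holds at $\beta_c$ in these examples, and whether weak disorder holds at $\beta_2$ in general.

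We show that the conjecture is false and that the exceptional case does occur. Our hypothesis says that the mean number of future meetings decreases slowly at every scale:
\begin{equation}\label{H}
R<\infty\quad\text{and}\quad (n+1)\,r_n\le\delta\,\rho_n\quad\text{for all }n\ge0, \tag{$H_\delta$}
\end{equation}
with $\delta$ small. It requires neither symmetry nor moments of the steps.

The scheme of the proof has a parallel in the work of De Santis and Piccioni \cite{DP} on \emph{imitation kernels}. These are linear recursions in which stochastic matrices take the place of the weights $\xi$. In \cite{DP} the recursion is followed along backward random walks, which may or may not coalesce. On each walk one then finds infinitely many disjoint stretches, each with the same positive chance of erasing the boundary condition. No estimate on the frequency of the stretches is needed, and this is why no tail assumption appears. Here the extinction of $W_n$ replaces the loss of memory. Stretches of fixed length are now too weak, and we make each of them long enough to halve $\rho_n$. The main task is to show that the effect of every stretch is bounded away from zero.

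Section \ref{sec2} collects what is needed about two walks. In Section \ref{sec3} we bound the third moment, under no assumption on the walk other than \eqref{H} (Proposition \ref{three}). The decomposition into runs used there comes from the study of the two-dimensional polymer in its critical window \cite{CSZ,CZ}.

In Section \ref{sec4} we prove that \eqref{H} implies strong, but not very strong, disorder at $\beta_2$ (Theorem \ref{main}). We deduce the counterexample to the conjecture (Theorem \ref{counter}). We also find strong disorder at $\beta_c$ for a family of walks of the marginal type considered in \cite{JLtail} (Corollary \ref{marginal}).

Section \ref{sec5} determines the free energy of the counterexample up to constants (Theorem \ref{free}). The transition has finite order, in contrast with \cite{Lsmooth}. Its exponent is the one predicted by the renormalization group for the Kardar--Parisi--Zhang equation in dimension $2+2\alpha$ \cite{DK,Lassig}.

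Finally, in Section \ref{sec6} we show that walks with the same exponent and spread-out steps can have $\beta_c>\beta_2$. Thus no condition on exponents alone can replace \eqref{H}. We do not determine the largest exponent for which $\beta_c=\beta_2$ is possible.

\section{Meetings of two walks and second moments}\label{sec2}

Put $q_k=r_{\lfloor k/2\rfloor}$. Since convolution with $p$ contracts the $\ell^2$ norm, $(r_k)$ and $(q_k)$ are non-increasing. By the Cauchy--Schwarz inequality,
\begin{equation}\label{qk}
r_k\le q_k,\qquad p_k(x)\le q_k\quad\text{for all }x.
\end{equation}

\begin{lemma}\label{slow}
Assume \eqref{H} with $\delta\le1/2$. Then $R\ge1/\delta$ and
\begin{gather}
\rho_m\le\Big(\frac{n+1}{m+1}\Big)^{\delta}\rho_n,\qquad 0\le m\le n,\label{s1}\\
q_k\le\frac{3\delta\rho_k}{k+1},\qquad q_k\le8\Big(\frac{\rho_k}{R}\Big)^{1/\delta},\qquad k\ge0.\label{s2}
\end{gather}
\end{lemma}

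\begin{proof}
The first claim is \eqref{H} for $n=0$. Multiplying the inequalities $\rho_{k-1}/\rho_k\le1+\delta/(k+1)$ we get \eqref{s1}.

Let $j=\lfloor k/2\rfloor$. Then $k+1\le2(j+1)$, so $\rho_j\le2^\delta\rho_k$, and \eqref{H} gives the first bound in \eqref{s2}. For the second, let $h=\lfloor\delta R\rfloor$ and $x=\min\{1,(h+1)/(j+1)\}$. We have $r_j\le x$ and $\rho_h\ge R-h\ge(1-\delta)R$. Hence \eqref{s1} yields $\rho_k\ge2^{-\delta}(1-\delta)Rx^\delta$. It remains to use $(1-\delta)^{1/\delta}\ge1/4$.
\end{proof}

For a probability $\mu$ on $\Z^d$ and $0\le m\le n$, define
\[
W^\mu_{m,n}=E^\mu\prod_{k=m+1}^n\xi_{k,X_k},
\]
where $X_0$ has law $\mu$ under $E^\mu$. The superscript is omitted when the walk starts at the origin. Notice that $W_{m,n}$ is the conditional expectation of $W_{n'}$, for any $n'\ge n$, given the environment at the times in $(m,n]$.

The weight of a string of meetings of total duration $\ell\ge0$ is
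\[
D(\ell)=\sum_{j\ge0}\sigma^{2j+2}\sum_{\substack{k_1,\dots,k_j\ge1\\k_1+\dots+k_j=\ell}}r_{k_1}\cdots r_{k_j},
\qquad\text{and we set}\quad \bar D(h)=\sum_{\ell=0}^hD(\ell).
\]
The second moment of $W^\mu_{m,n}$ is the mean of $\prod_k(1+\sigma^2\mathbf 1\{X_k=X'_k\})$ over two independent walks. Expanding this product and singling out the first meeting, we obtain
\begin{equation}\label{second}
\EE(W^\mu_{m,n})^2=1+\sum_{a=m+1}^n\|\mu*p_a\|_2^2\,\bar D(n-a).
\end{equation}
Summing a geometric series we also have, for $z\ge0$,
\begin{equation}\label{geom}
\sum_{\ell=0}^hD(\ell)e^{-z\ell}\le\Big(\sigma^{-2}-\sum_{k=1}^hr_ke^{-zk}\Big)^{-1},
\end{equation}
whenever the expression in parentheses is positive.

\begin{lemma}\label{two}
Assume \eqref{H} with $\delta\le1/2$, and let $\sigma^2R=1$. Then $(1-\delta)/\rho_h\le\bar D(h)\le1/\rho_h$ for all $h\ge0$.
\end{lemma}

\begin{proof}
The sequence $RD(\ell)$ is the renewal sequence of the distribution $(r_k/R,k\ge1)$. Decomposing according to the last renewal in $[0,h]$ gives $\sum_{\ell\le h}D(\ell)\rho_{h-\ell}=1$, whence the upper bound. Summing this identity over the values $0,\dots,h$ and using \eqref{s1}, we get
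\[
h+1\le\bar D(h)\sum_{k=0}^h\rho_k\le\bar D(h)\,\frac{(h+1)\rho_h}{1-\delta}.\qedhere
\]
\end{proof}

\section{Meetings of three walks and third moments}\label{sec3}

Let $m_3=\EE(\xi-1)^3$. The next proposition will be used with $b=1$, $z=0$ at $\beta_2$, and with other values of $b$ and $z$ above $\beta_2$.

\begin{proposition}\label{three}
Assume \eqref{H} and $|m_3|R\le1/8$. Let $b\ge1$ and $z\ge0$ be such that $b\delta\le1/200$ and
\begin{equation}\label{cum}
\sum_{\ell=0}^hD(\ell)e^{-z\ell}\le\frac b{\rho_h}\qquad\text{for all }h\ge0.
\end{equation}
Then, with $A=100\,b$ and for all $0\le m\le n$,
\[
\EE W_{m,n}^3\le2e^{zn}(\rho_m/\rho_n)^{A+1}\le2e^{zn}\,\frac{n+1}{m+1}.
\]
\end{proposition}

\begin{proof}
We have $A\delta\le1/2$ and $(A+1)\delta\le1$, so the second inequality follows from \eqref{s1}. For the first one we start from
\[
\EE W_{m,n}^3=E^{\otimes3}\prod_{k=m+1}^n\Big(1+\sigma^2\sum_{i<j}\mathbf 1\{X^i_k=X^j_k\}+m_3\mathbf 1\{X^1_k=X^2_k=X^3_k\}\Big).
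\]
A term in the expansion of the product is a sequence of \emph{marks} at distinct times. Each mark requires either a given pair of walks, or all three, to meet. We regard the origin as a triple mark at time $0$. A \emph{run} is a maximal string of consecutive marks with the same pair. Its \emph{length} $\ell$ is the time from its first to its last mark. Its \emph{age} $g'$ is the time from the preceding mark to its first mark. That preceding mark always involves the walk which takes no part in the run.

Write the probability of a term as a sum, over the positions of the marks, of products of transition probabilities. We sum out these positions starting from the last one. By \eqref{qk}, a mark which comes $g$ time units after the previous one contributes at most the following factor, whatever the earlier positions are:
\begin{itemize}
\item $r_g$, if it continues a run, or starts a run after a triple mark;
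\item $r_gq_g$, if it is a triple mark following a triple mark;
\item $q_{g'+\ell+g}$, if it starts a run after a run of age $g'$ and length $\ell$;
\item $r_gq_{g'+\ell+g}$, if it is a triple mark following such a run.
\end{itemize}

The lengths of the runs add up to at most $n$. So, at the price of a factor $e^{zn}$, we may weight each run by $e^{-z\ell}$. After this we only retain the constraint that each $g$ and each $\ell$ is at most $n$. Let $V(g')$ be the resulting total weight of a run of age $g'$ together with all that follows it, and let $V^*$ be the total weight of what follows a triple mark. They form the smallest non-negative solution of
\begin{align}
V(g')&=\sum_{\ell=0}^nD(\ell)e^{-z\ell}\Big(1+\sum_{g=1}^nq_{g'+\ell+g}\big(2V(g)+r_g|m_3|V^*\big)\Big),\label{V1}\\
V^*&=1+\sum_{g=1}^nr_g\big(3V(g)+q_g|m_3|V^*\big),\label{V2}
\end{align}
where $1\le g'\le n$. Moreover $e^{-zn}\EE W_{m,n}^3$ is at most the right-hand side of \eqref{V2} with the sum restricted to $g>m$.

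We claim that a supersolution of this system is
\[
v(g)=2b\,\rho_g^A\rho_n^{-A-1},\qquad v^*=2(R/\rho_n)^{A+1}.
\]
First, by \eqref{qk} and \eqref{s2},
\begin{equation}\label{dom}
r_g|m_3|v^*\le q_g|m_3|v^*\le16\,|m_3|(\rho_g/\rho_n)^{A+1}\le v(g).
\end{equation}
Next, since $r_g=\rho_{g-1}-\rho_g$, comparison with an integral gives
\begin{equation}\label{int}
\sum_{g>m}r_g\rho_g^A\le\frac{\rho_m^{A+1}}{A+1}.
\end{equation}
Therefore
\begin{equation}\label{end}
1+\sum_{g=m+1}^nr_g\big(3v(g)+q_g|m_3|v^*\big)\le1+\frac{8b}A\Big(\frac{\rho_m}{\rho_n}\Big)^{A+1}\le2\Big(\frac{\rho_m}{\rho_n}\Big)^{A+1}.
\end{equation}
For $m=0$ this is the inequality required by \eqref{V2}.

To deal with \eqref{V1} we show that, for $t\ge1$,
\begin{equation}\label{St}
\sum_{g\ge1}q_{t+g}\rho_g^A\le\frac7A\,\rho_t^{A+1}.
\end{equation}
By Lemma \ref{slow}, the terms with $g\le t$ add up to at most
\[
q_t\rho_t^A\sum_{g=1}^t\Big(\frac{t+1}{g+1}\Big)^{1/2}\le6\delta\rho_t^{A+1}\le\frac3A\rho_t^{A+1}.
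\]
If $g>t$, then $q_{t+g}=r_k$ for an index $k$ with $t\le k\le g$, and each $k$ arises at most twice. By \eqref{int} and \eqref{s1} these terms add up to at most $2\rho_{t-1}^{A+1}/A\le4\rho_t^{A+1}/A$. This proves \eqref{St}.

Finally, for $x>0$, assumption \eqref{cum} bounds by $b/x$ the sum of $D(\ell)e^{-z\ell}$ over those $\ell$ with $\rho_{g'+\ell}>x$. Hence
\begin{equation}\label{layer}
\sum_{\ell\ge0}D(\ell)e^{-z\ell}\rho_{g'+\ell}^{A+1}\le\int_0^{\rho_{g'}}(A+1)x^A\,\frac bx\,dx\le2b\rho_{g'}^A.
\end{equation}
By \eqref{cum}, \eqref{dom}, \eqref{St} and \eqref{layer}, the right-hand side of \eqref{V1} computed at $(v,v^*)$ is at most
\[
\frac b{\rho_n}+3\cdot\frac7A\cdot2b\,v(g')\le\Big(\frac12+\frac{42}{100}\Big)v(g').
\]
The claim is proved. Thus $V\le v$ and $V^*\le v^*$, and \eqref{end} gives the result.
\end{proof}

\section{Main results}\label{sec4}

As $\beta\to0$ we have $\sigma^2\sim\beta^2\,\mathrm{Var}\,\omega$ and $m_3=O(\beta^3)$. So we can fix $\delta_0\in(0,1/200]$, depending only on the law of $\omega$, such that $1/\delta_0\le R<\infty$ implies
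\begin{equation}\label{d0}
0<\beta_2<\infty,\qquad\text{and}\qquad\sigma^2R=1,\quad|m_3|R<1/8\quad\text{at }\beta_2.
\end{equation}
For a Gaussian environment $m_3=3\sigma^4+\sigma^6$, and one can take $\delta_0=1/200$.

\begin{theorem}\label{main}
Let the walk satisfy \eqref{H} with $\delta\le\delta_0$. Then strong disorder holds at $\beta_2$, and $\beta_c=\beta_2>0$. Moreover $f(\beta_2)=0$, so that very strong disorder does not hold at $\beta_2$.
\end{theorem}

Before the proof we isolate the estimate on a single stretch. Let $N_0=0$, and let $N_{j+1}$ be the first $n$ with $\rho_n\le\rho_{N_j}/2$.

\begin{lemma}\label{stretch}
Under the assumptions of Theorem \ref{main} there is $c>0$ such that, at $\beta_2$, we have $\EE(W_{N_j,N_{j+1}}-1)^+\ge c$ for all $j\ge0$.
\end{lemma}

\begin{proof}
Write $m=N_j$, $n=N_{j+1}$, $h=\lfloor n/2\rfloor$ and $U=W_{m,n}-1$. By \eqref{s1} we have $2\le\rho_m/\rho_n\le3$ and $\rho_h\le2^\delta\rho_n$; in particular $h>m$. Keeping the terms $a\le h$ in \eqref{second} and using Lemma \ref{two}, we find
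\[
\EE U^2\ge(\rho_m-\rho_h)\frac{1-\delta}{\rho_h}\ge(1-\delta)(2^{1-\delta}-1)\ge\frac12.
\]
By Lemma \ref{two} and \eqref{d0}, Proposition \ref{three} applies with $b=1$ and $z=0$. It gives $\EE|U|^3\le1+2\cdot3^{101}$. Since $U$ is centered, $2\,\EE U^+=\EE|U|\ge(\EE U^2)^2/\EE|U|^3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\beta=\beta_2$. The events $G_j=\{W_{N_j,N_{j+1}}>1\}$ depend on disjoint time intervals, so they are independent. Hence the variables
\[
S_k=\frac1k\sum_{j<k}\big(\mathbf 1_{G_j}-\PP(G_j)\big),
\]
which are bounded by one, tend to zero in probability. On the other hand, conditioning on the environment in the $j$-th stretch,
\[
\EE[W_{N_k}S_k]=\frac1k\sum_{j<k}\EE\big[(W_{N_j,N_{j+1}}-1)\mathbf 1_{G_j}\big]\ge c.
\]
It follows that $(W_n)$ is not uniformly integrable, that is, $w=\EE W_\infty<1$.

We recall the standard reason why this forces $w=0$. Decomposing according to the position of the walk at time $n$, Fatou's lemma shows that the conditional mean of $W_\infty$, given the environment up to time $n$, is at least $wW_n$. Both variables have mean $w$, so they are equal. Letting $n\to\infty$ gives $W_\infty=wW_\infty$, hence $W_\infty=0$.

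Thus $\beta_c\le\beta_2$, and the reverse inequality always holds. Finally $f$ is continuous and vanishes on $[0,\beta_2)$, so $f(\beta_2)=0$.
\end{proof}

We now turn to examples. For $K\ge1$ and $\alpha\in(0,1/2]$, put $\nu=1+\alpha$ and $\eta=1/\nu$. Let $\mathcal P(K,\alpha)$ be the class of symmetric distributions on $\Z$ such that
\[
K^{-1}\le p(x)(1+|x|)^{1+\eta}\le K,\qquad x\in\Z.
\]
For instance, the distribution proportional to $(1+|x|)^{-1-\eta}$ belongs to $\mathcal P(4,\alpha)$. We write $a\asymp a'$ when $a/a'$ lies between two positive constants.

\begin{lemma}\label{walk}
For $p\in\mathcal P(K,\alpha)$ the following hold, with constants depending only on $K$:
\begin{itemize}
\item[1.] $r_n\asymp(n+1)^{-1-\alpha}$ and $\rho_n\asymp(n+1)^{-\alpha}/\alpha$, so that \eqref{H} holds with $\delta=C_K\alpha$;
\item[2.] $p_{2n}(x)\ge r_n/2$ for $|x|\le c_0n^\nu$;
\item[3.] $P(\max_{k\le n}|X_k|\ge un^\nu)\le Cu^{-\eta}$ for $u>0$, $n\ge1$.
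\end{itemize}
\end{lemma}

\begin{proof}
Let $\varphi(t)=\sum_xp(x)\cos tx$, for $|t|\le\pi$. Splitting the sum at $|x|=\pi/|t|$ gives $1-\varphi(t)\asymp|t|^\eta$, uniformly in $\eta\in[2/3,1]$. Also $\varphi\ge-1+2/K$. Hence $\varphi(t)^2\le e^{-c|t|^\eta}$ for all $t$, and $\varphi(t)^2\ge e^{-C|t|^\eta}$ for $|t|\le c$. Statement 1 follows from $r_n=\frac1{2\pi}\int\varphi^{2n}$. Statement 2 follows from
\[
r_n-p_{2n}(x)=\frac1{2\pi}\int\varphi(t)^{2n}(1-\cos tx)\,dt\le Cx^2n^{-3\nu}.
\]
For 3, let $v=un^\nu$. One of the first $n$ steps exceeds $v$ in absolute value with probability at most $Cnv^{-\eta}$. Kolmogorov's inequality gives the same bound for the probability that the walk with truncated steps reaches distance $v$.
\end{proof}

\begin{theorem}\label{counter}
Let $p\in\mathcal P(K,\alpha)$ with $\alpha\le\delta_0/C_K$. Then $\alpha_*>0$ and $\beta_c=\beta_2>0$. At $\beta_c$ strong disorder holds, and very strong disorder does not.
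\end{theorem}

\begin{proof}
Since $P^{\otimes2}(n\le\mathcal T<\infty)\le\rho_{n-1}$, we have $\alpha_*\ge\alpha$. The rest follows from Lemma \ref{walk} and Theorem \ref{main}.
\end{proof}

Theorem \ref{main} also covers walks whose tail exponent is equal to the dimension.

\begin{corollary}\label{marginal}
Let $p(x)$, $x\in\Z$, be proportional to $(1+x^2)^{-1}\log^\gamma(e+|x|)$. If $\gamma>1$ is close enough to $1$, then strong disorder holds at $\beta_c=\beta_2>0$.
\end{corollary}

\begin{proof}
As in Lemma \ref{walk}, and uniformly in $\gamma\in(1,2]$, we have $1-\varphi(t)\asymp|t|\log^\gamma(e+1/|t|)$, while $\varphi$ stays away from $-1$. Hence
\[
r_n\asymp\frac1{(n+1)\log^\gamma(e+n)},\qquad\rho_n\asymp\frac{\log^{1-\gamma}(e+n)}{\gamma-1}.
\]
So \eqref{H} holds with $\delta=C(\gamma-1)$.
\end{proof}

\section{The free energy near the critical point}\label{sec5}

\begin{theorem}\label{free}
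For every $K$ there is $\alpha_0>0$, depending only on $K$ and on the law of $\omega$, such that for $p\in\mathcal P(K,\alpha)$ with $\alpha\le\alpha_0$
\[
-f(\beta)\asymp(\beta-\beta_c)^{1/\alpha}\qquad\text{as }\beta\downarrow\beta_c=\beta_2.
\]
\end{theorem}

For the upper bound on $f$ we use fractional moments, coarse graining and a change of measure, as in \cite{L10,BCT}. The idea of detecting rare peaks along the path of the size-biased measure is that of \cite{JL1,JL2}. The new point is that, for small $\alpha$, a comparison of the second and third moments produces such peaks at the correct scale.

We always take $\alpha_0\le\delta_0/C_K$, and $\beta>\beta_2$ close to $\beta_2$. Put $\Delta=R-\sigma^{-2}$. Since $\lambda$ is strictly convex, $\sigma^2$ has a positive derivative at $\beta_2$, and $\Delta\asymp\beta-\beta_2$. Define $z_*>0$ by
\[
\sigma^2\sum_{k\ge1}r_ke^{-z_*k}=1,\qquad\text{that is,}\qquad\sum_{k\ge1}r_k(1-e^{-z_*k})=\Delta.
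\]
By Lemma \ref{walk}, $N=\lceil1/z_*\rceil\asymp(\beta-\beta_2)^{-1/\alpha}$. Let $w=\lfloor c_0N^\nu\rfloor$, let $\mu$ be uniform on $I=\{0,\dots,w-1\}$, and set $Z=W^\mu_{0,TN}$ for an integer $T\ge3$. The same lemma gives the minorization
\begin{equation}\label{minor}
p_{2N}(y-x)\ge c\,\mu(y)\qquad\text{for all }x\in I,\ y\in\Z.
\end{equation}
It plays the role of the positive matrix built in \cite{DP} from words of equal depth. Unless otherwise stated, the constants $c,C$ below may depend on $p$ and on the law of $\omega$, but not on $\beta$ or on the auxiliary parameters.

\begin{lemma}\label{moments}
There is $\Lambda$, depending only on $K$, such that the following holds if $\alpha\le1/(12\Lambda)$. For all $T$ larger than a constant,
\[
\EE Z^2\ge ce^{T/2},\qquad\EE Z^3\le Ce^{3\Lambda T}.
\]
\end{lemma}

\begin{proof}
Let $\Lambda$ be large and $z=\Lambda z_*$; we may assume $z\le1$. The expression in parentheses in \eqref{geom} equals
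\[
\sum_{k\ge1}r_k\big(e^{-z_*k}-e^{-zk}\mathbf 1\{k\le h\}\big),
\]
a sum of non-negative terms. Put $h'=\min\{h+1,1/z\}$. For $2h'\le k\le\Lambda h'$ the factor multiplying $r_k$ is at least $e^{-1}-e^{-2}$. Since $\Lambda^\alpha\le e$, Lemma \ref{walk} bounds the sum from below by $c_K\,\alpha\rho_h\log\Lambda$, where $c_K$ depends only on $K$. Thus \eqref{cum} holds with $b=\max\{1,(c_K\alpha\log\Lambda)^{-1}\}$. As $\delta=C_K\alpha\le1/200$, we can fix $\Lambda=\Lambda(K)$ so that $b\delta\le1/200$.

By \eqref{d0} and continuity, $|m_3|R\le1/8$. Since $z_*N\le2$, Proposition \ref{three} yields
\[
\EE W_{2N,(T+2)N}^3\le2(T+2)e^{2\Lambda(T+2)}.
\]
By \eqref{minor}, $W_{2N,(T+2)N}$ is at least $c$ times a copy of $Z$. This proves the second bound.

For $a\ge N$, Lemma \ref{walk} gives $\|\mu*p_a\|_2^2=w^{-2}\sum_{x,y\in I}p_{2a}(x-y)\ge r_a/2$. Keeping the terms $N<a\le2N$ in \eqref{second}, we get
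\[
\EE Z^2\ge cN^{-\alpha}\bar D(t),\qquad t=(T-2)N.
\]
Now $D(\ell)=\sigma^2e^{z_*\ell}u(\ell)$, where $u$ is the renewal sequence of the distribution $(\sigma^2r_ke^{-z_*k},k\ge1)$. The first two moments of this distribution satisfy $e_1\asymp N^{1-\alpha}$ and $e_2\le CN^{2-\alpha}$. By Wald's identity and Lorden's inequality \cite{Lorden},
\[
\frac s{e_1}\le\sum_{\ell\le s}u(\ell)\le\frac s{e_1}+\frac{e_2}{e_1^2},\qquad s\ge0.
\]
So $\sum_{t/2<\ell\le t}u(\ell)\ge cN^\alpha$ for large $T$. As $z_*N\ge1$, we conclude that $\bar D(t)\ge cN^\alpha e^{T/2}$.
\end{proof}

From now on we fix $\alpha_0=\min\{\delta_0/C_K,1/(12\Lambda)\}$.

\begin{lemma}\label{peak}
For every $\varepsilon>0$ there are $T$ and $M$, independent of $\beta$, and a level $\tau>0$, such that $s=\EE[Z;Z>\tau]$ satisfies
\[
s\ge1/M,\qquad T^\nu\,\PP(Z>\tau)\le\varepsilon s^{1+\nu}.
\]
\end{lemma}

\begin{proof}
Let $M=Ce^{3\Lambda T}\ge\EE Z^3$ and $s(\tau)=\EE[Z;Z>\tau]$. Suppose that no level has the stated properties. Since $\PP(Z>\tau)\le s(\tau)/\tau$, we then have
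\[
s(\tau)\le M^{-1}+T(\varepsilon\tau)^{-1/\nu}\qquad\text{for all }\tau>0.
\]
We use this bound for $\tau\le M$, and the bound $s(\tau)\le M/\tau^2$ for $\tau>M$. It follows that
\[
ce^{T/2}\le\EE Z^2=\int_0^\infty s(\tau)\,d\tau\le2+\frac\nu\alpha\,T\varepsilon^{-1/\nu}M^{\alpha/\nu}\le2+CT\varepsilon^{-1/\nu}e^{T/4}.
\]
This is false when $T$ is large enough in terms of $\varepsilon$.
\end{proof}

\begin{lemma}\label{small}
For every $\gamma>0$ there is an integer $L\le C(\gamma)N$ such that $\EE(W^{\pi}_{0,L})^{3/4}\le\gamma$ for every probability $\pi$ on $[0,v)\cap\Z$, where $v=\lceil L^\nu\rceil$.
\end{lemma}

\begin{proof}
Let $J\ge1$ and $\varepsilon>0$, and take $T,M,\tau,s$ from Lemma \ref{peak}. Put
\[
k=\lceil J/s\rceil\le2J/s,\qquad t_i=i(T+2)N,\qquad L=t_k.
\]
Since $s\ge1/M$, the ratio $L/N$ is bounded in terms of $J$ and $\varepsilon$. Partition $\Z$ into translates of $I$. For such a translate $I'$, let $G(i,I')$ be the event that the copy of $Z$ started from $I'$ at time $t_i+2N$ exceeds $\tau$. It depends only on the times in $(t_i,t_{i+1}]$.

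Let $B$ be the union of the events $G(i,I')$ with $0\le i<k$ and $I'$ meeting $[-(J+1)v,(J+1)v]$. There are at most $CJ(kT)^\nu$ such translates, so
\[
\PP(B)\le CJk^{1+\nu}T^\nu\,\PP(Z>\tau)\le CJ^{2+\nu}\varepsilon.
\]

Define a law $Q$ for the pair $(X,\omega)$ as follows. The walk starts from $\pi$. Given the walk, the variables $\omega_{n,x}$ are independent; those on the path have their law tilted by the density $\xi_{n,x}$, and the others keep their law. Then $Q(B^c)=\EE[W^\pi_{0,L};B^c]$.

Condition on the walk and on the environment up to time $t_i$, and let $I_i$ be the translate containing $X_{t_i}$. By \eqref{minor}, the conditional $Q$-probability of $G(i,I_i)$ is at least $c\,\EE[Z;Z>\tau]=cs$. If one of these $k$ trials succeeds and the walk stays within distance $Jv$ of its starting point, then $B$ occurs. By Lemma \ref{walk},
\[
Q(B^c)\le e^{-cJ}+CJ^{-\eta}.
\]
H\"older's inequality gives $\EE(W^\pi_{0,L})^{3/4}\le\PP(B)^{1/4}+Q(B^c)^{3/4}$. It is now enough to choose first $J$ large and then $\varepsilon$ small.
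\end{proof}

\begin{proof}[Proof of Theorem \ref{free}]
\emph{Upper bound on $f$.} Take $L$ and $v$ as in Lemma \ref{small}. Let $a(y)$ be the supremum, over the probabilities $\pi$ on $[0,v)$, of the moment of order $3/4$ of the part of $W^\pi_{0,L}$ due to paths ending in $[yv,(y+1)v)$. By that lemma and Jensen's inequality,
\[
a(y)\le\min\{\gamma,\;P(|X_L-yv|<v)^{3/4}\}.
\]
By Lemma \ref{walk} and H\"older's inequality, for $u\ge2$,
\[
\sum_{u\le|y|<2u}a(y)\le Cu^{1/4}u^{-3\eta/4}\le Cu^{-1/4},
\]
with $C$ independent of $L$. Hence $\sum_ya(y)\le1/2$ for a suitable constant $\gamma$.

Decompose $W_{jL}$ according to the intervals $[yv,(y+1)v)$ visited at the times $L,2L,\dots,jL$. Subadditivity of $x\mapsto x^{3/4}$ and successive conditioning give $\EE W_{jL}^{3/4}\le(\sum_ya(y))^j\le2^{-j}$. By Jensen's inequality $f(\beta)\le-c/L\le-c'/N$.

\smallskip
\emph{Lower bound on $f$.} Let $n$ be the largest integer with $\rho_{2n}\ge2\Delta$, so that $n\asymp N$. By \eqref{geom}, $\bar D(2n)\le2/\rho_{2n}\le Cn^\alpha$. We now set $w=\lceil Hn^\nu\rceil$, where $H$ is a large constant. For a distribution $\pi$ which is uniform on $w$ sites, $\|\pi*p_a\|_2^2\le1/w$ for all $a\ge0$. By the expansion \eqref{second} and Lemma \ref{walk} we can therefore fix $H$ with two properties:
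\begin{itemize}
\item a partition function started from $\pi$ and involving at most $2n$ times has variance at most $1/100$;
\item the walk moves by $w$ or more within $2n$ steps with probability at most $1/100$.
\end{itemize}

Divide $\Z$ into cells $\mathcal C_y=[3yw,3(y+1)w)$, and let $\mathcal I_y$ be the middle third of $\mathcal C_y$. Start a walk at a point $(s,x)$ chosen uniformly in $(jn,(j+1)n]\times\mathcal I_y$. For $(j+1)n\le t<(j+2)n$, let $F_{j,y}(t)$ be the mean of $\prod_{i=s}^t\xi_{i,X_i}$ over this walk, restricted to the paths which stay in $\mathcal C_y$ up to time $t$. We call $(j,y)$ \emph{good} if $F_{j,y}(t)\ge1/2$ for all these $t$.

Without the restriction we would have a martingale in $t$, of mean one and variance at most $1/100$. The part removed by the restriction is a non-negative submartingale of mean at most $1/100$. By Doob's inequalities, $(j,y)$ is good with probability at least $1-0.16-0.04$. For fixed $j$ these events are independent as $y$ varies. Let $y_j$ be the smallest $y\ge1$ with the same parity as $j$ such that $(j,y)$ is good. Then $y_j\ne y_{j+1}$ and $\EE\log y_j\le C$.

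Consider the paths which wait at the origin until a time $s_0\in(0,n]$ and then behave as follows. For each $j\ge0$, they jump into $\mathcal I_{y_j}$ at a time $s_j\in(jn,(j+1)n]$, and they stay in $\mathcal C_{y_j}$ until the jump at time $s_{j+1}$. The $s_j$ are the successive times at which the path changes cell, so no path is counted twice.

For $(s,x)\in(jn,(j+1)n]\times\mathcal I_{y_j}$, consider the total weight of these paths with $s_j=s$ and $X_s=x$, before the factor $\xi_{s,x}$ is included. Let $\Gamma_j/(nw)$ be the minimum of this weight over $(s,x)$. Since $w^\eta\asymp n$, a step from any site of $\mathcal C_{y_j}$ to any given site of $\mathcal I_{y_{j+1}}$ has probability at least $c(y_j+y_{j+1})^{-2}/(nw)$. As $(j,y_j)$ is good,
\[
\Gamma_{j+1}\ge\frac c2\,(y_j+y_{j+1})^{-2}\,\Gamma_j,\qquad W_{(j+1)n}\ge\frac{\Gamma_j}2.
\]
Also $\EE\log\Gamma_0>-\infty$, because $p(0)>0$ and $\omega$ is integrable. Hence $\EE\log W_{(j+1)n}\ge\EE\log\Gamma_0-C(j+1)$. Letting $j\to\infty$ we obtain $f(\beta)\ge-C/n$, which ends the proof.
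\end{proof}

\section{A result with spread-out steps}\label{sec6}

In Theorem \ref{counter} the admissible values of $\alpha$ depend on $K$. The following application of the method of Evans and Derrida \cite{ED} shows that this cannot be avoided.

\begin{proposition}\label{spread}
Let the environment be standard Gaussian, let $\alpha\in(0,1/2]$, and let $p(x)$ be proportional to $(L+|x|)^{-1-\eta}$, with $\eta=1/(1+\alpha)$. If the integer $L$ is large enough, then $\beta_c>\beta_2$.
\end{proposition}

\begin{proof}
Constants may depend on $\alpha$, but not on $L$. We have $r_1\asymp1/L$, and $p$ dominates a constant multiple of the uniform law on $\{-L,\dots,L\}$. The latter fact gives $|\varphi(t)|\le1-c$ for $1/L\le|t|\le\pi$, and $\varphi(t)\ge-1+c$ for $|t|\le1/L$. In this second range, the sites with $1\le|tx|\le2$ give $1-\varphi(t)\ge c(L|t|)^\eta$. Therefore, for $n\ge1$,
\[
r_n\le\int_{|t|\le1/L}e^{-cn(L|t|)^\eta}\,dt+(1-c)^{2n-2}r_1\le CL^{-1}n^{-\nu}.
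\]
Fix $\kappa\in(1+1/\nu,2)$. By Jensen's inequality,
\[
\Sigma=\sum_{n\ge1}\sum_xp_n(x)^\kappa\le\sum_{n\ge1}r_n^{\kappa-1}\le CL^{1-\kappa}.
\]

Write $W_n^2$ as a sum over the exact set of points $(t_1,x_1),\dots,(t_j,x_j)$ at which the two walks meet, with $(t_0,x_0)=(0,0)$. Each term is the product of $\prod_i\xi_{t_i,x_i}^2$ and an independent factor whose mean is at most $\prod_ip_{t_i-t_{i-1}}(x_i-x_{i-1})^2$. Subadditivity and concavity of $x\mapsto x^{\kappa/2}$ give
\[
\EE W_n^\kappa\le\sum_{j\ge0}(\Sigma\,\EE\xi^\kappa)^j.
\]
Now $\EE\xi^\kappa=e^{\kappa(\kappa-1)\beta^2/2}$ and $e^{\beta_2^2}=1+1/R\le CL$. So at $\beta_2$ we have $\Sigma\,\EE\xi^\kappa\le CL^{(\kappa-1)(\kappa/2-1)}$, which is smaller than one for large $L$. By continuity $\Sigma\,\EE\xi^\kappa<1$ also for some $\beta>\beta_2$. For this $\beta$ the martingale is bounded in $L^\kappa$, and weak disorder holds.
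\end{proof}

\end{document}
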